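# An elementary local proof of the $C^0$-rigidity of Legendrian submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell and Sullivan proved that a homeomorphism which is a $C^0$-limit of contactomorphisms maps a Legendrian to a Legendrian, provided the image is smooth. We give a short proof in one Darboux ball. Its only rigidity input is a classical lemma on non-negative isotopies, which we prove from Brouwer's fixed point theorem. The argument needs no compactness or properness hypotheses. It also gives the $C^0$-rigidity of coisotropic submanifolds in every contact manifold.

## 1. Introduction

Submanifolds are smooth, embedded and without boundary. They need not be closed subsets.

**Theorem 1.** *Let $(M,\xi)$ and $(M',\xi')$ be contact manifolds of dimension $2n+1$. Let $\Phi_k\colon M\to M'$ be contact embeddings converging, uniformly on compact sets, to a homeomorphism $\Phi$ from $M$ onto an open subset of $M'$. If $\Lambda\subset M$ is Legendrian and $\Phi(\Lambda)$ is a smooth submanifold, then $\Phi(\Lambda)$ is Legendrian.*

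The theorem of Dimitroglou Rizell and Sullivan [DRS2, Theorem A] is the special case in which $M=M'$ is co-orientable, $\Lambda$ is properly embedded, and the $\Phi_k$ are contactomorphisms supported in a fixed compact set.

### Previous work

Earlier results assumed convergence of the conformal factors (Rosen–Zhang [RZ]), lower bounds on them (Usher [U]), or a lower bound on the lengths of Reeb chords (Nakamura [N]). Legendrian knots in dimension three were treated in [DRS1] and by Stokić [S1].

The proof in [DRS2] has four stages.

1. Any contact isotopy of a non-Legendrian is replaced by one whose Hamiltonian vanishes along the moving submanifold. This uses Banyaga's fragmentation theorem and a displacement lemma with three cases.
2. It follows that every closed non-Legendrian lies in a positive loop.
3. A gluing construction reduces the theorem to closed Legendrians.
4. The positive loop contradicts a theorem of Colin–Ferrand–Pushkar [CFP] and Chernov–Nemirovski [CN].

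Asano, Ike, Kuo and Li [AIKL] gave other proofs using microlocal sheaf theory. Their main rigidity theorem is for cosphere bundles, where it also covers non-proper Legendrians and coisotropic submanifolds. Their appendix gives a more direct sheaf-theoretic argument for Legendrians, when the maps are the identity on a fixed open set disjoint from $\Lambda$.

A counterexample for Legendrian discs, incompatible with both [AIKL] and Theorem 1, was announced in [S2]. Its author has since reported a gap in the construction.

### What is new

We replace stages 1–3 by a direct argument. Let $H$ vanish on $\Phi(\Lambda)$. Locally, both $\varepsilon+H$ and $\varepsilon-H$ are non-negative on $\Phi_k(\Lambda)$ for large $k$, and their flows are almost inverse to each other. One chain of inequalities, formula (4) below, then shows that the flow of $H$ cannot leave $\Phi(\Lambda)$. Linear algebra finishes the proof.

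No fragmentation, case analysis, positive loop, gluing or sheaf theory is needed. The counterpart of stage 4 is Lemma 2, which we prove rather than quote. Beyond calculus, the proof of Theorem 1 uses only the local normal form of a Legendrian, Brouwer's fixed point theorem and invariance of dimension.

Because the proof is local, it answers [U, Question 1.1] with no extra hypotheses. It also extends coisotropic rigidity to all contact manifolds (Theorem 4). To my knowledge, these statements are new in this generality.

Several ideas are borrowed:

- Testing a submanifold with Hamiltonians that vanish on it is the method of [HLS, RZ, U].
- Using the sign of a Hamiltonian rather than its size comes from [S1, DRS2].
- The use of a map with displaced support is related to the commutator trick of [EP], and to its variant in [DRS2].
- Lemma 2 is known in substance [B, CFP, CN]. Our proof of it uses the generating functions of Chaperon and Chekanov [Cha, Che], and a minimax as in [R, V].

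## 2. Preliminaries

Given a contact form $\alpha$ and a function $H$, let $X_H$ be the contact vector field with $\alpha(X_H)=H$. It depends linearly on $H$. At a zero $p$ of $H$, it is the vector in $\ker\alpha_p$ determined by
$$
d\alpha(X_H(p),\cdot)=-dH_p\quad\text{on }\ker\alpha_p. \tag{1}
$$

Let $J=\mathbb R^n\times\mathbb R^n\times\mathbb R$, with coordinates $(x,y,z)$ and contact form $\alpha_0=dz-y\cdot dx$. Put
$$
Z=\{y=0,\ z=0\},\qquad P=\{x=0,\ z\ge 0\}.
$$
Every point of a Legendrian has a neighbourhood contactomorphic to an open ball $U\subset J$ centred at $0$, with the point corresponding to $0$ and the Legendrian to $Z\cap U$ [G, §2.5].

An *isotopy* will mean a smooth family $(\psi_t)_{t\in[0,1]}$ of contactomorphisms of $J$, supported in one compact set, with $\psi_0=\mathrm{id}$. Its Hamiltonian $H_t$ is defined by $H_t\circ\psi_t=\alpha_0(\partial_t\psi_t)$. Let $\mathcal G$ be the group of time-one maps of isotopies. Every element of $\mathcal G$ multiplies $\alpha_0$ by a positive function.

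For $L,L'\subset J$, write $L\preceq L'$ if some isotopy satisfies $\psi_1L=L'$ and $H_t\ge0$ on $\psi_tL$ for all $t$. This relation has three elementary properties.

- **(O1)** It is transitive. Concatenate the isotopies, making them stationary near the junction.
- **(O2)** If $L\preceq L'$ and $g\in\mathcal G$, then $gL\preceq gL'$. Conjugate the isotopy by $g$.
- **(O3)** If $\psi_t$ is the flow of a compactly supported contact vector field $X$ with $\alpha_0(X)\ge0$ on $L$, then $L\preceq\psi_1L$. Indeed, $\alpha_0(\partial_t\psi_t)=(\psi_t^*\alpha_0)(X)$ is a positive multiple of $\alpha_0(X)$.

**Lemma 2.** *If $Z\preceq L$, then $L\cap P\neq\emptyset$.*

In words, a non-negative isotopy cannot push the zero section strictly below height $0$ over the point $x=0$. We prove this in Section 4.

## 3. Proof of Theorem 1

The following proposition does not require $\Phi(\Lambda)$ to be smooth.

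**Proposition 3.** *Let $\Phi_k\to\Phi$ be as in Theorem 1, let $\Lambda\subset M$ be Legendrian, and let $p\in\Phi(\Lambda)$. Then $p$ has an open neighbourhood $V$, with a contact form $\alpha$ for $\xi'$, with the following property. If $H\in C_c^\infty(V)$ vanishes on $\Phi(\Lambda)\cap V$, then the trajectory of $X_H$ through $p$ lies in $\Phi(\Lambda)$.*

*Proof.* Identify a neighbourhood of $\Phi^{-1}(p)$ with a ball $U\subset J$ as above. After shrinking $U$ and discarding finitely many $k$, the sets $V=\Phi(U)$ and $\Phi_k(U)$ all lie in the domain of one contact form $\alpha$. From now on, $\Phi$ and $\Phi_k$ denote the restrictions to $U$.

Let $\phi$ be the time-one map of $X_H$. Extend $A=\Phi^{-1}\phi\,\Phi$ by the identity to a compactly supported homeomorphism of $J$. We will show that $0\in AZ$, that is, $\phi^{-1}(p)\in\Phi(\Lambda)$. Applying this to all real multiples of $H$ proves the proposition.

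**Step 1.** *For large $k$ there are $A_k,B_k\in\mathcal G$ such that*
$$
Z\preceq A_kZ,\qquad Z\preceq B_kZ,\qquad A_k\to A\ \text{ and }\ B_k\to A^{-1}\ \text{ uniformly}. \tag{2}
$$

Choose $\rho\in C_c^\infty(V)$ with $\rho\ge0$ and $\rho=1$ on $\operatorname{supp}H$. Choose $r,\delta>0$ such that
$$
\Phi^{-1}(\operatorname{supp}\rho)\subset\{|w|\le r\},\qquad D:=\{|w|\le r+\delta\}\subset U.
$$
For large $k$, the map $\Phi^{-1}\Phi_k$ is defined on $D$ and moves points by at most $\delta$. If $|w|\le r$, then $v\mapsto w+v-\Phi^{-1}\Phi_k(v)$ maps $D$ to itself. By Brouwer's theorem it has a fixed point $v$, and $\Phi_k(v)=\Phi(w)$. Hence $\operatorname{supp}\rho\subset\Phi_k(D)$.

Put $\varepsilon_k=\max_{Z\cap D}|H\circ\Phi_k|$. Then $\varepsilon_k\to0$, because $H\circ\Phi$ vanishes on $Z\cap U$. A point where $H\circ\Phi_k\ne0$ lies in $D$ and satisfies $\rho\circ\Phi_k=1$. Therefore
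$$
|H\circ\Phi_k|\le\varepsilon_k\,\rho\circ\Phi_k\quad\text{on }Z\cap U. \tag{3}
$$

Write $\Phi_k^*\alpha=\lambda_k\alpha_0$, and let $\sigma_k\in\{\pm1\}$ be the sign of $\lambda_k$. Consider the two contact vector fields
$$
\sigma_k\varepsilon_kX_\rho+X_H\qquad\text{and}\qquad \sigma_k\varepsilon_kX_\rho-X_H.
$$
Their time-one maps $a_k$ and $b_k$ converge uniformly to $\phi$ and $\phi^{-1}$. Their pullbacks by $\Phi_k$ are supported in $D$, so they extend by zero to $J$. Let $A_k$ and $B_k$ be the time-one maps of these pullbacks. The Hamiltonians of the pullbacks are
$$
|\lambda_k|^{-1}\,(\varepsilon_k\rho\pm\sigma_kH)\circ\Phi_k,
$$
which are non-negative on $Z$ by (3). So (O3) gives both inequalities in (2).

The maps $A_k$ and $A$ preserve $D$ and are the identity outside it. Uniformly on $D$,
$$
\Phi_kA_k=a_k\Phi_k\longrightarrow\phi\,\Phi=\Phi A.
$$
Since $\Phi_k\to\Phi$ uniformly on $D$, also $\Phi A_k\to\Phi A$. As $\Phi^{-1}$ is uniformly continuous on $\Phi(D)$, we get $A_k\to A$ uniformly. The same argument gives $B_k\to A^{-1}$.

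**Step 2.** *Property (2) implies $0\in AZ$.*

Suppose not. Since $AZ$ is closed and $A_k\to A$ uniformly, some open ball $O$ around $0$ is disjoint from $A_kZ$ for all large $k$.

We push $Z$ down inside $O$. Take a Hamiltonian $-f(x)\beta(y,z)$ compactly supported in $O$, where $f(0)=1$ and $\beta=1$ near $(0,0)$. Near $Z$, its contact vector field is $(0,-\nabla f,-f)$. For small $s>0$, its time-$s$ map $g\in\mathcal G$ therefore satisfies
$$
gZ=\{(x,\,-s\nabla f(x),\,-sf(x)) : x\in\mathbb R^n\}.
$$
Since $f>1/2$ near $x=0$, this set is at positive distance from $P$.

For large $k$, the map $g$ fixes $A_kZ$ pointwise. Applying $gA_k$ to $Z\preceq B_kZ$ and using (O2), we obtain
$$
\boxed{\,Z\ \preceq\ A_kZ\ =\ gA_kZ\ \preceq\ gA_kB_kZ.\,} \tag{4}
$$
By (O1) and Lemma 2, the set $gA_kB_kZ$ meets $P$ for all large $k$. But $gA_kB_k\to g$ uniformly, and $gZ$ is at positive distance from $P$. This is a contradiction. $\square$

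*Proof of Theorem 1.* The submanifold $K=\Phi(\Lambda)$ is homeomorphic to $\Lambda$, so it has dimension $n$. Fix $p\in K$, and take $V$ and $\alpha$ from Proposition 3. Let $E=T_pK\cap\xi'_p$, and let $E^\perp$ be its symplectic orthogonal in $(\xi'_p,d\alpha)$. Then
$$
E^\perp=\{X_H(p) : H\in C_c^\infty(V),\ H|_{K\cap V}=0\}. \tag{5}
$$
The inclusion $\supset$ follows from (1). Conversely, let $v\in E^\perp$. The functional $-d\alpha(v,\cdot)$ on $\xi'_p$ vanishes on $E$, so it extends to a covector vanishing on $T_pK$. This covector is $dH_p$ for some $H$ as in (5), and then $v=X_H(p)$ by (1).

By Proposition 3, every vector in (5) is tangent to $K$. Thus $E^\perp\subset E$, and so $2n-\dim E\le\dim E$. Hence $\dim E\ge n=\dim K$, which means $T_pK\subset\xi'_p$. $\square$

## 4. Proof of Lemma 2

Let $\psi_t$ be an isotopy with Hamiltonian $H_t$. Call a smooth function $S(t,x,\eta)$ on $[0,1]\times\mathbb R^n\times\mathbb R^N$ a *generating function* for $\psi_t$ if the following hold.

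- **(G1)** The functions $S-Q$, $\partial_xS$ and $\partial_tS$ are bounded, for some quadratic form $Q(\eta)$.
- **(G2)** The variable $\eta$ is bounded on every set on which $\partial_\eta S$ is bounded.
- **(G3)** Wherever $\partial_\eta S=0$, the point $w=(x,\partial_xS,S)$ lies in $\psi_tZ$, and $\partial_tS=H_t(w)$.

No transversality condition is needed.

### Every isotopy has a generating function

The constant isotopy has the generating function $S=\eta^2$, with $N=1$. Any isotopy $\psi_t$ is the composition of the isotopies $\psi_{jt/m}\circ\psi_{(j-1)t/m}^{-1}$ for $j=1,\dots,m$. For large $m$, these are $C^1$-close to the identity, uniformly in $t$. It therefore suffices to turn a generating function $S$ for $\psi_t$ into one for $\chi_t\psi_t$, where $\chi_t$ is an isotopy $C^1$-close to the identity.

Write $\chi_t(x,y,z)=(x',y',z')$. On $[0,1]\times J$ we have
$$
dz'-y'\cdot dx'=\lambda\,(dz-y\cdot dx)+\kappa\,dt
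$$
for functions $\lambda>0$ and $\kappa$. By the chain rule, the Hamiltonian of $\chi_t\psi_t$ at the point $\chi_t(w)$ is $\kappa(t,w)+\lambda(t,w)H_t(w)$.

Since $\chi_t$ is $C^1$-close to the identity, $(t,x,y',z)$ are global coordinates on $[0,1]\times J$. Regard
$$
W=z'-y'\cdot(x'-x)
$$
as a function $W(t,x,y',z)$ of these coordinates. Then
$$
dW=\kappa\,dt+(y'-\lambda y)\cdot dx+(x-x')\cdot dy'+\lambda\,dz.
$$
The functions $W-z$, $\kappa$, $y'-\lambda y$, $x-x'$ and $\lambda-1$ have compact support. In particular they are bounded, and so is $1/\lambda$.

With base variable $q\in\mathbb R^n$ and fibre variables $(\eta,u,v)\in\mathbb R^N\times\mathbb R^n\times\mathbb R^n$, define
$$
\tilde S(t,q,\eta,u,v)=u\cdot v+W\bigl(t,\ q-u,\ v,\ S(t,q-u,\eta)\bigr).
$$
Evaluating at $x=q-u$, $y'=v$ and $z=S(t,x,\eta)$, we find
$$
\partial_\eta\tilde S=\lambda\,\partial_\eta S,\qquad
\partial_u\tilde S=\lambda\,(y-\partial_xS),\qquad
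\partial_v\tilde S=u+x-x'=q-x',
$$
$$
\partial_q\tilde S=(y'-\lambda y)+\lambda\,\partial_xS=v-\partial_u\tilde S,\qquad
\partial_t\tilde S=\kappa+\lambda\,\partial_tS.
$$

Property (G1) follows, with the quadratic form $Q(\eta)+u\cdot v$.

For (G2), suppose the three fibre derivatives are bounded on some set. Then $\eta$ is bounded there, by (G2) for $S$. So are $u=\partial_v\tilde S+(x'-x)$ and $v=\partial_q\tilde S+\partial_u\tilde S$.

For (G3), suppose the three fibre derivatives vanish. Then $\partial_\eta S=0$ and $y=\partial_xS$, so $w=(x,y,z)$ lies in $\psi_tZ$. Also $q=x'$, $\partial_q\tilde S=y'$, and $\tilde S=(x'-x)\cdot y'+W=z'$. Hence
$$
(q,\partial_q\tilde S,\tilde S)=\chi_t(w)\in\chi_t\psi_tZ,\qquad \partial_t\tilde S=\kappa+\lambda H_t(w),
$$
as required.

### The minimax

Now let $\psi_t$ be an isotopy realising $Z\preceq L$, with generating function $S$. Put $F_t=S(t,0,\cdot)$. By (G3):

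- every critical value of $F_t$ is the $z$-coordinate of a point of $\psi_tZ\cap\{x=0\}$;
- $\partial_tF_t\ge0$ at every critical point of $F_t$.

It suffices to find critical values $c_0$ of $F_0$ and $c_1$ of $F_1$ with $c_1\ge c_0$. The first property then gives $c_0=0$, and hence a point of $L\cap P$.

Split $\mathbb R^N=E_+\oplus E_-$ with $Q\ge0$ on $E_+$ and $Q\le0$ on $E_-$. Let $\Theta$ be the group of homeomorphisms of $\mathbb R^N$ at bounded distance from the identity, and set
$$
c_t=\sup_{\theta\in\Theta}\ \inf_{\theta(E_+)}F_t.
$$

*The number $c_t$ is finite.* Let $\pi$ be the projection onto $E_+$ along $E_-$. For $\theta\in\Theta$, the map $e\mapsto\pi(e-\theta(e))$ from $E_+$ to itself has bounded image. By Brouwer's theorem it has a fixed point $e$, and then $\theta(e)\in E_-$. Thus
$$
\inf_{E_+}F_t\le c_t\le\sup_{E_-}F_t,
$$
and both bounds are finite by (G1).

Consider the bounded vector field $Y_t$ and the function $\mu\geq 0$ given by
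$$
Y_t=\frac{\nabla F_t}{1+|\nabla F_t|^2},\qquad \mu=dF_t(Y_t)=\frac{|\nabla F_t|^2}{1+|\nabla F_t|^2}.
$$
By (G2), $\mu\ge1/2$ outside a compact subset of $[0,1]\times\mathbb R^N$. So each $F_t$ has a compact set of critical values, and $\mu$ has a positive lower bound on every closed set on which it has no zero.

*The number $c_t$ is a critical value of $F_t$.* Otherwise, for some $\delta>0$, the interval $[c_t-\delta,c_t+\delta]$ contains no critical value. With $t$ fixed, the flow of $Y_t$ then carries $\{F_t\ge c_t-\delta\}$ into $\{F_t\ge c_t+\delta\}$ in finite time. This flow map belongs to $\Theta$, which contradicts the definition of $c_t$.

*We have $c_1\ge c_0$.* Let $\delta>0$. The function $\mu$ has no zero on the closed set $\{\partial_tF_t\le-\delta\}$, and $\partial_tF_t$ is bounded. So there is $C>0$ with $\partial_tF_t+C\mu\ge-\delta$ everywhere. Let $\theta_t\in\Theta$ be the flow of the time-dependent vector field $CY_t$. Then
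$$
\frac{d}{dt}\,(F_t\circ\theta_t)\ge-\delta,
$$
so $F_1\circ\theta_1\ge F_0-\delta$. Hence $c_1\ge c_0-\delta$. Letting $\delta\to0$ proves the lemma. $\square$

This completes the proof of Theorem 1.

## 5. Coisotropic submanifolds

Following [H], a submanifold $C$ of a contact manifold is *coisotropic at $p$* if $E=T_pC\cap\xi_p$ satisfies $E^\perp\subset E$. It is *coisotropic* if this holds at every point. The next theorem was known under assumptions on the conformal factors [RZ, U], and in cosphere bundles [AIKL].

**Theorem 4.** *Let $\Phi_k\to\Phi$ be as in Theorem 1. If $C\subset M$ is coisotropic and $K=\Phi(C)$ is a smooth submanifold, then $K$ is coisotropic.*

*Proof.* As observed in [U], a dense set of points of $C$ lie on Legendrians contained in $C$. We recall why.

Let $d=\dim C$. Coisotropy gives $d\ge n$, and if $d=n$ then $C$ is itself Legendrian. If $d>n$, no non-empty open subset of $C$ is tangent to $\xi$. So the restriction $\beta$ of a local contact form to $C$ is non-zero on an open dense set.

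On that set, $E=\ker\beta$ has dimension $d-1$, and $d\beta|_E$ has kernel $E^\perp$, of dimension $2n-d+1$. Thus $d\beta|_E$ has constant rank $2m$, where $m=d-n-1$. Equivalently,
$$
\beta\wedge(d\beta)^m\ne0,\qquad \beta\wedge(d\beta)^{m+1}=0.
$$
Pfaff's theorem [BCG, Chapter II, §3] says that such a form satisfies $\ker\beta=\ker(dz-\sum_{i=1}^m y_i\,dx_i)$, where the $x_i$, $y_i$ and $z$ are part of a local coordinate system. The level sets of $(x_1,\dots,x_m,z)$ in $C$ are tangent to $\xi$ and have dimension $d-m-1=n$. They are the required Legendrians.

Now let $\Lambda\subset C$ be Legendrian and let $p\in\Phi(\Lambda)$. A function vanishing on $K$ vanishes on $\Phi(\Lambda)$. Identity (5) holds for submanifolds of any dimension, so Proposition 3 shows that $K$ is coisotropic at $p$. Hence $K$ is coisotropic at a dense set of points.

Let $H$ be any locally defined function vanishing on $K$. By (1), $X_H$ is tangent to $K$ at the points of this dense set. By continuity, it is tangent to $K$ wherever it is defined. By (5), $K$ is coisotropic at every point. $\square$
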